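\documentclass[onecolumn,amsmath,amssymb,amsfonts,a4paper,aps,prd,10pt]{revtex4}
\newcommand{\R}{\mathcal{R}}
\begin{document}
\title{The curvature perturbation of quasi-dilaton massive gravity at all wavelengths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine the evolution of the curvature perturbation $\R$ in quasi-dilaton massive gravity for an arbitrary kinetic coefficient $\omega\neq6$ and every wave number, with or without matter, on or off the background attractor. The scalar sector reduces exactly to a first order system with no singularity at finite wave number. As a self-accelerating point is approached, $\R$ decays, freezes or grows according to whether the squared mass of the tensor mode is positive, zero or negative, and we obtain the exact rates. For $\omega=0$ the de Sitter mode functions are found in closed form. They decay throughout the parameter space, which reverses an earlier conclusion. We also compute the scalar sound speeds and give necessary and sufficient conditions for linear stability of the de Sitter solutions. The conditions hold on an open set with $\omega>6$, where matter contributes to the Friedmann equation with the wrong sign.
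\end{abstract}
\maketitle

\section{Introduction}
General relativity has passed a century of tests, yet the accelerated expansion of the universe leaves room for doubt about gravity at the largest distances. A small graviton mass is one of the oldest ways of changing the theory there. The linear theory of Fierz and Pauli \cite{FP} does not reduce to general relativity in the massless limit \cite{vDVZ}. Non-linear interactions can restore the limit \cite{Vain}, but generic ones introduce the Boulware--Deser ghost \cite{BD}. Interactions free of this ghost are now known \cite{dRGT,HR}, and it has become possible to ask how cosmological perturbations behave when the graviton is massive.

In this paper we answer this question for the curvature perturbation of the quasi-dilaton theory. After reviewing the theory and its background solutions, we derive the second order Lagrangian on a general flat FRW solution with matter. Sections \ref{tensor} and \ref{vector} recall the known tensor and vector results. In section \ref{scalar} we reduce the scalar equations without approximation and show that the late-time fate of the curvature perturbation is decided by the sign of the squared tensor mass. We then translate this into the parameters of the theory, solve the case $\omega=0$ in closed form, and classify the stable de Sitter solutions. The algebra behind the Lagrangians is given in two appendices.

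\section{A brief review}
The massive gravity of de Rham, Gabadadze and Tolley \cite{dRGT} is built from the metric and the fiducial metric $f_{\mu\nu}=\eta_{ab}\partial_\mu\phi^a\partial_\nu\phi^b$. It has no expanding flat FRW solution with homogeneous $f_{\mu\nu}$ \cite{nogo}. The quasi-dilaton theory \cite{quasi} removes this obstruction by adding a scalar $\sigma$ with the symmetry $\sigma\to\sigma-c$, $\phi^a\to e^{c}\phi^a$. With $M_{pl}=1$ its Lagrangian is
\begin{align}\label{action}
\mathcal L=\sqrt{-g}\left[\frac R2-\frac\omega2(\partial\sigma)^2-V+\mathcal L_m\right],\qquad V=\sum_{n=0}^4\beta_n\,e_n\big(e^\sigma\sqrt{g^{-1}f}\big),
\end{align}
where $e_n$ is the $n$-th elementary symmetric polynomial of the eigenvalues. We keep all five $\beta_n$. The model studied in \cite{HSS} is the special case
\begin{align}\label{model}
V=-m^2\big[e_2(\mathcal K)+3\alpha_3e_3(\mathcal K)+12\alpha_4e_4(\mathcal K)\big],\qquad \mathcal K=1-e^\sigma\sqrt{g^{-1}f},\qquad m^2>0 .
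\end{align}

Haghani, Sepangi and Shahidi \cite{HSS} considered the curvature perturbation of this model in vacuum, on the de Sitter solution, for $k\to0$ and $\omega=0$. They concluded that it always grows. The kinetic matrix of the scalar modes was computed for all $k$ in \cite{GHLMT,DGHP}, where a short-wavelength ghost was found for $0<\omega<6$. The restriction $\omega<6$ was imposed there to obtain a standard Friedmann equation. These two papers did not solve for the evolution of the modes. The homogeneous dynamics is analysed in \cite{Gann,ALS}, and stable accelerating solutions of a different type were found in the decoupling limit in \cite{GKP}.

Later work has mostly changed the theory, by extending the fiducial metric \cite{DM,DGM}, by altering the kinetic term \cite{Muko} or by adding constraints \cite{minimal}. Kinetic terms and sound speeds on the attractor of the extended theory with matter are given in \cite{GKM16}. Its version without a canonical kinetic term is studied in \cite{GKM17} and, for vector modes, in \cite{KS}. We know of no determination of the superhorizon evolution in the theory \eqref{action} for $\omega\neq0$, with matter, or away from the attractor.

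\section{The background equations}
We take
\begin{align}
ds^2=-dt^2+a^2d\vec x^{\,2},\qquad \phi^0=f(t),\qquad \phi^i=x^i,\qquad X=\frac{e^{\sigma(t)}}{a},\qquad r=a\dot f>0 ,
\end{align}
so that the eigenvalues of $e^\sigma\sqrt{g^{-1}f}$ are $(rX,X,X,X)$. Matter is a perfect fluid with $p=w\rho$ and constant $w\ge0$. For several fluids one sums the matter terms below. With $b_n=\beta_nX^n$ define
\begin{align}
A=b_0+3b_1+3b_2+b_3,\quad B=b_1+3b_2+3b_3+b_4,\quad \Gamma=b_1+2b_2+b_3,\quad \Gamma_2=b_2+b_3 .
\end{align}
These satisfy $dA/d\ln X=3\Gamma$ and $dB/d\ln X=4B-3\Gamma$. Restoring a lapse $N$, the mass term in minisuperspace is $-Na^3A-\dot fa^4B$. Variation with respect to $f$, $N$ and $a$ gives
\begin{align}\label{bg}
a^4B=\text{const},\qquad 3H^2=\frac\omega2\dot\sigma^2+A+\rho,\qquad 2\dot H=-\omega\dot\sigma^2-(\rho+p)+(r-1)\Gamma .
\end{align}
The first equation implies $\dot\sigma=3\Gamma H/(3\Gamma-4B)$, and the $\sigma$ equation follows from the Bianchi identity. We shall use the abbreviations
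\begin{align}\label{abbr}
M^2=\Gamma+(r-1)\Gamma_2,\qquad \mu=\frac{M^2}{\Gamma},\qquad h=4H+\frac{\dot\Gamma}{\Gamma},\qquad \Sigma=3H^2-\frac\omega2\dot\sigma^2=A+\rho,\qquad q=\frac{k^2}{a^2},
\end{align}
and assume $H>0$, $\Gamma\neq0$ and $\Sigma\neq0$.

A self-accelerating point is a root $X_*>0$ of $B$ with $\Gamma_*\neq0$, $\omega\neq6$ and
\begin{align}\label{dS}
H_*^2=\frac{2A_*}{6-\omega}>0,\qquad r_*=1+\frac{\omega H_*^2}{\Gamma_*}>0 .
\end{align}
In vacuum it is an exact de Sitter solution with $\dot\sigma=H$. At $\Gamma_*=0$ or $\omega=6$ equations \eqref{bg} fail to determine $r$ or $H$, and we exclude these degenerate cases.

Now consider any solution with $a\to\infty$ and $X\to X_*$. The root is simple because $\Gamma_*\neq0$, so $X$ and $\dot\sigma/H$ are analytic functions of $a^{-4}$. The last two equations in \eqref{bg} then show that $H$, $r$ and the first four quantities in \eqref{abbr} differ from their limits by $O(a^{-3})$.

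For the model \eqref{model} put $d=X-1$. Separating the temporal eigenvalue gives $V=\mathsf A+\lambda_0\mathsf B$, where
\begin{align}
\mathsf A=-m^2\big[e_1+(1+3\alpha_3)e_2+(3\alpha_3+12\alpha_4)e_3\big],\qquad \mathsf B=m^2\big[e_1+3\alpha_3e_2+12\alpha_4e_3\big],
\end{align}
and the arguments are $1-\lambda_i$ for the three spatial eigenvalues $\lambda_i$. At $\lambda_i=X$ one has $A=\mathsf A$, $B=X\mathsf B$, $\Gamma=X\partial_1\mathsf A$ and $\Gamma_2=X^2\partial_1\partial_2\mathsf A$. The root $d=0$ has $A=0$. The others obey $1-3\alpha_3d+4\alpha_4d^2=0$, which we solve by
\begin{align}
\alpha_3=\frac{\kappa}{3d},\qquad \alpha_4=\frac{\kappa-1}{4d^2}.
\end{align}
The pair $(d,\kappa)$ labels a theory together with one of its roots. At that root
\begin{align}\label{par}
A=m^2d^2(\kappa-3),\qquad \Gamma=m^2X^2(\kappa-2),\qquad \Gamma_2=\frac{m^2X^2}{d}\big[(\kappa-1)X+\kappa-2\big].
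\end{align}
For $\omega<6$ self-acceleration requires $\kappa>3$, which lies in the familiar range $0<\alpha_4<\alpha_3^2/2$.

\section{Second order Lagrangian}
Since $\dot\sigma\neq0$, for $k\neq0$ we can fix the scalar gauge freedom completely by making $\sigma$ homogeneous and the spatial metric conformally flat:
\begin{align}\label{gauge}
ds^2&=-(1+\alpha)^2dt^2+a^2e^{2\R}\big(dx^i+a^{-2}\partial_i\chi\,dt\big)^2,\nonumber\\
\sigma&=\sigma(t),\qquad \phi^0=f+\frac Ta,\qquad \phi^i=x^i+\partial_i\pi .
\end{align}
Thus $\R$ is the gauge invariant curvature perturbation on slices of constant quasi-dilaton. The fluid perturbations are $\delta=\delta\rho/(\rho+p)$ and the velocity potential $v$. We also define
\begin{align}\label{defs}
s=\nabla^2\pi,\qquad y=s-3\R,\qquad W=a^2\dot\pi-\chi+T .
\end{align}
To first order, $s$ is the difference between the logarithms of the longitudinal and transverse spatial eigenvalues, and $y$ is the perturbation of the logarithm of the product of all three. For one Fourier mode, Appendix \ref{appA} gives
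\begin{align}\label{L2}
\frac{\mathcal L^{(2)}}{a^3}={}&-3(\dot\R-H\alpha)^2-2q\chi(\dot\R-H\alpha)+q\R^2+2q\alpha\R+\frac\omega2\dot\sigma^2\alpha^2\nonumber\\
&-\Gamma\alpha y+M^2(3\R^2-2\R s)+\Gamma T(3\dot\R+q\chi-hy)+\frac{\Gamma qW^2}{2(1+r)}\nonumber\\
&+(\rho+p)\left[-\delta(\dot v-3wHv+\alpha)-\frac w2\delta^2+v(3\dot\R+q\chi)-\frac q2v^2\right].
\end{align}
The tensor and vector modes decouple from these fields, and we quote their dynamics first.

\subsection{Tensor mode}\label{tensor}
The transverse traceless perturbation obeys \cite{GHLMT,ALS}
\begin{align}\label{ten}
\ddot\gamma_{ij}+3H\dot\gamma_{ij}+(q+M^2)\gamma_{ij}=0 .
\end{align}
So $M$ is the mass of the gravitational waves. At a self-accelerating point the long-wavelength solutions are $a^{-\Delta_\pm}$, with
\begin{align}
\Delta_\pm=\frac32\pm\nu,\qquad \nu=\sqrt{\frac94-\frac{M_*^2}{H_*^2}} .
\end{align}

\subsection{Vector mode}\label{vector}
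On the vacuum de Sitter solution, equations (32) and (33) of \cite{GHLMT} read, in our notation,
\begin{align}
\mathcal L_V=\frac{a^3k^2}{16}\left[\Big(1+\frac{(1+r)q}{2\Gamma}\Big)^{-1}|\dot E_i|^2-M^2|E_i|^2\right],
\end{align}
where $E_i$ is the transverse vector in the spatial metric. The kinetic term is positive for all $k$ exactly when $\Gamma>0$. The squared speed $(1+r)\mu/2$ is then positive exactly when $M^2>0$. For $q\to0$ the field equation becomes \eqref{ten}.

\subsection{Scalar mode}\label{scalar}
\subsubsection{Exact equations}
Introduce
\begin{align}
U=\frac{W}{1+r},\qquad u=U-T,\qquad P=q\chi,\qquad Q=qU,\qquad J=q(\rho+p)v .
\end{align}
Varying \eqref{L2} with respect to $T$, $\chi$ and $\alpha$ gives, in this order,
\begin{align}
3\dot\R&=hy-Q-P,\label{c1}\\
\Gamma u&=2(H\alpha-\dot\R)+(\rho+p)v,\label{c2}\\
2\Sigma\alpha&=2q\R-2HQ+(2Hh-\Gamma)y-\delta\rho ,\label{c3}
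\end{align}
where \eqref{c1} was used in \eqref{c3}. Variation with respect to $s$, which enters $W$ through $a^2\dot\pi=-\dot s/q$, gives
\begin{align}\label{seq}
a^{-3}\frac{d}{dt}\big(a^3\Gamma U\big)=\Gamma\alpha+2M^2\R+\Gamma hT .
\end{align}
By \eqref{c2} the momentum conjugate to $\R$ is $a^3(3\Gamma U-2P)$, so the $\R$ equation is
\begin{align}\label{Req}
a^{-3}\frac{d}{dt}\big[a^3(3\Gamma U-2P)\big]=2q(\R+\alpha)+3\Gamma\alpha+M^2(6\R-2s)+3\Gamma hT .
\end{align}
The fluid equations are
\begin{align}\label{fluid}
\dot v=3wHv-\alpha-w\delta,\qquad \dot\delta=qv-hy+Q .
\end{align}
The definition of $W$ is an equation for $\dot s$, and \eqref{c1} then gives $\dot y$. We subtract three times \eqref{seq} from \eqref{Req} and use $\dot q=-2Hq$. The result is
\begin{subequations}\label{sys}
\begin{align}
\dot s&=-P-rQ-qu,\\
\dot P&=-3HP+M^2s-q(\alpha+\R),\\
\dot y&=-hy-(r-1)Q-qu,\\
\dot Q&=-HQ+q(\alpha+2\mu\R-hu),\\
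\frac{d}{dt}\delta\rho&=-3(1+w)H\delta\rho+J-(\rho+p)(hy-Q),\\
\dot J&=-5HJ-q\big[(\rho+p)\alpha+w\,\delta\rho\big].
\end{align}
\end{subequations}
Here $\R=(s-y)/3$, and \eqref{c1}--\eqref{c3} express $\alpha$ and $qu$ algebraically in terms of $\Psi=(s,P,y,Q,\delta\rho,J)$. In particular $qu=J/\Gamma+O(q)$.

Equations \eqref{sys} are therefore a closed system, equivalent to the full linearized scalar equations. Its coefficients are polynomials in $q$ of degree at most two. In vacuum the last two variables are absent and the remaining four describe the two scalar degrees of freedom. The kinetic matrix of \cite{GHLMT,DGHP} has a pole at $4q=\omega(6-\omega)H^2$, but the solutions pass through that point smoothly.

\subsubsection{Superhorizon scales}
The long-wavelength limit is $q\to0$ at fixed $\Psi$. It keeps the strain $s=-k^2\pi$ finite. The system becomes triangular on any background:
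\begin{gather}
J\propto a^{-5},\qquad \frac{d}{dt}(aQ)=-\frac{ahJ}{\Gamma},\qquad \frac{d}{dt}(a^4\Gamma y)=-a^4\big[(r-1)\Gamma Q+J\big],\nonumber\\
\ddot s+3H\dot s+M^2s=-a^{-3}\frac{d}{dt}\left[a^3\Big(rQ+\frac J\Gamma\Big)\right].\label{tri}
\end{gather}
Everything is reduced to quadratures and the tensor equation. For the solutions with $J=Q=y=0$, the curvature perturbation $\R=s/3$ obeys \eqref{ten} at $k=0$ in every epoch, because a long scalar mode is locally a homogeneous shear. A related link between a massive tensor mode and the evolution of $\R$ is known for solids \cite{solid,AGMT} and other models with broken spatial diffeomorphisms \cite{CTW}.

We now keep $k\neq0$ fixed and drop no terms. Take any background approaching a self-accelerating point, and use units $H_*=1$ and the time $n=\ln a$. The system \eqref{sys} has the form
\begin{align}
\frac{d\Psi}{dn}=\big[L_0+E(n)\big]\Psi,\qquad \|E(n)\|=O(e^{-2n}),
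\end{align}
where $L_0$ is constant. In the order $J,\ \delta\rho,\ Q,\ y,\ (s,P)$ it is block triangular, with eigenvalues
\begin{align}\label{spec}
-5,\qquad -3(1+w),\qquad -1,\qquad -4,\qquad -\Delta_-,\qquad -\Delta_+ .
\end{align}
The largest real part is $-\gamma$, where
\begin{align}\label{gamma}
\gamma=\min\big(1,\ \mathrm{Re}\,\Delta_-\big).
\end{align}
It belongs to a simple real eigenvalue, except at $M_*^2=2$ where $\Delta_-=1$ is double. For $\Phi=e^{\gamma n}\Psi$, variation of constants gives
\begin{align}\label{duh}
\Phi(n)=e^{(L_0+\gamma)(n-n_0)}\Phi(n_0)+\int_{n_0}^n e^{(L_0+\gamma)(n-n')}E(n')\Phi(n')\,dn' .
\end{align}

Suppose $M_*^2\neq2$. Then $e^{(L_0+\gamma)n}$ is bounded for $n\geq0$ and converges to the projector $\Pi$ on the leading eigenvector. Since $\|E\|$ is integrable, Gronwall's inequality shows that $\Phi$ is bounded. Dominated convergence then gives
\begin{align}
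\Phi(n)\to\Pi\Big[\Phi(n_0)+\int_{n_0}^\infty E\,\Phi\,dn'\Big].
\end{align}
This limit is not identically zero. Indeed, if $\Phi(n_0)$ is the leading eigenvector and $n_0$ is large, the integral is $O(e^{-2n_0})$. If $M_*^2=2$, the exponential grows at most linearly, and Gronwall's inequality applied to $\|\Phi\|/(1+n-n_0)$ gives $\Phi=O(n)$.

For $M_*^2<2$ the leading eigenvector has $s=1$, $P=\Delta_-$ and no other components, so $\R=1/3$. For $M_*^2>2$ it has
\begin{align}\label{ev}
Q=1,\qquad y=\frac{1-r_*}{3},\qquad s=\frac{2r_*}{2-M_*^2},\qquad P=s-r_* .
\end{align}
We have thus proved the main result.

\medskip
\noindent\emph{On every flat FRW solution approaching a self-accelerating point, and for every $k\neq0$, the curvature perturbation behaves as follows when $a\to\infty$.}
\begin{enumerate}
\item \emph{If $M_*^2>0$, every solution decays: $\R=O(a^{-\gamma})$ with $\gamma>0$ given by \eqref{gamma}, up to a factor $\ln a$ when $M_*^2=2H_*^2$.}
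\item \emph{If $M_*^2=0$, $\R$ tends to a constant, which is non-zero for generic initial data.}
\item \emph{If $M_*^2<0$, $\R$ grows as $a^{|\Delta_-|}$ for generic initial data.}
\end{enumerate}
Here generic means outside a linear subspace of codimension one. For $M_*^2\neq2H_*^2$ the rate in the first case is also attained generically, unless $M_*^2>2H_*^2$ and $s=y$ in \eqref{ev}.

On the vacuum de Sitter solution more can be said. The system is $-2q\,d\Psi/dq=(L_0+qL_1+q^2L_2)\Psi$, whose only finite singularity is a regular one at $q=0$. Its Frobenius series therefore converge for all $q$ \cite{CL}. If no two of $1,4,\Delta_\pm$ differ by an even integer, the general solution is
\begin{align}
\Psi=\sum_{\Delta=1,4,\Delta_\pm}a^{-\Delta}\sum_{j\ge0}q^j\Psi_{\Delta,j},\qquad (L_0+\Delta+2j)\Psi_{\Delta,j}=-L_1\Psi_{\Delta,j-1}-L_2\Psi_{\Delta,j-2},
\end{align}
with $\Psi_{\Delta,j}=0$ for $j<0$. Otherwise the usual logarithms may appear.

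The curvature perturbation on slices of uniform matter density is $\R+\delta/3$. Let $M_*^2>0$ and $w<2/3$. By \eqref{fluid} the pair $(\delta,qv)$ obeys a system with limiting eigenvalues $0$ and $3w-2$, with exponentially decaying corrections and sources. The argument following \eqref{duh} shows that $\delta$ converges. Hence $\R+\delta/3$ tends to a constant, as expected for separately conserved matter \cite{Wands}.

\subsubsection{The parameter space}
For the model \eqref{model}, equations \eqref{dS} and \eqref{par} give
\begin{align}\label{ratio}
\frac{M_*^2}{H_*^2}=\frac{(6-\omega)X^2(\kappa-2)}{2d^2(\kappa-3)}+\omega\,\frac{(\kappa-1)X+\kappa-2}{d\,(\kappa-2)} .
\end{align}
Take $0\le\omega<6$, so that $\kappa>3$. There are two cases.

If $\alpha_3>0$, then $X>d>0$. The first term exceeds $(6-\omega)/2$ and the second is at least $\omega$. So $M_*^2>3H_*^2$, and \emph{$\R=O(1/a)$ for all parameters}. This is the branch singled out in \cite{ALS} by the existence of a past history.

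If $\alpha_3<0$, then $0<X<1$. The right hand side of \eqref{ratio} decreases linearly with $\omega$ and vanishes at
\begin{align}\label{wc}
\omega_c=\frac{6X^2(\kappa-2)^2}{X^2(\kappa-2)^2+2(1-X)(\kappa-3)\big[(\kappa-1)X+\kappa-2\big]}\in(0,6).
\end{align}
\emph{The curvature perturbation decays for $\omega<\omega_c$, freezes for $\omega=\omega_c$ and grows for $\omega>\omega_c$.}

In particular it decays for $\omega=0$ on both branches, contrary to \cite{HSS}. The discrepancy can be located. A time shift by $T/r$ takes \eqref{gauge} to the gauge $\delta\phi^0=0$ used there. On the de Sitter solution the metric and quasi-dilaton perturbations become
\begin{align}
\psi=\R-\frac{HT}{r},\qquad \delta\sigma=-\frac{HT}{r}.
\end{align}
The curvature on constant $\sigma$ slices is $\psi-H\delta\sigma/\dot\sigma$. The variable of \cite{HSS} has the opposite relative sign, and equals $\R-2HT/r$. For the solution with exponent $\Delta=1$ one has $T=Q/q-u\propto a$ at late times, so that variable does grow. However, $T\propto a$ just means that $\delta\phi^0$ freezes. Locally this is the symmetry $\phi^0\to\phi^0+\text{const}$, and $\R$, $s$, $y$, $\alpha$ and $u$ all decay in this solution. The limit taken in \cite{HSS} also discards the strain $s$, and with it the exponents $\Delta_\pm$.

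\subsubsection{Short wavelengths and stability}
Define $\xi=\Gamma y/(2q)$ and $\theta=\R-\xi$. On the vacuum de Sitter solution, Appendix \ref{appB} reduces \eqref{L2} exactly to
\begin{align}\label{Lred}
\frac{\mathcal L^{(2)}}{a^3}=3\big(\dot\R^2-M^2\R^2\big)+\frac{\omega-6}{2}\,\frac{\big[\dot\theta-\frac\omega2H\theta-(4r-2)H\xi\big]^2}{1+\omega(\omega-6)H^2/(4q)}-q\Big(\frac\omega2\theta^2+2g_1\theta\xi+g_2\xi^2\Big),
\end{align}
where
\begin{align}
g_1=2\mu+4r-3,\qquad g_2=4\mu-1+\frac{8(4r-1)H^2}{\Gamma}.
\end{align}
As a check, pass to the variables of \cite{GHLMT} through $y=-3\sqrt2k^2\tilde{\delta\sigma}$ and $\R=k^2E/6-y/3$. With their normalization the determinant of the kinetic matrix is $3\Gamma^2k^6a^4/[\omega a^2H^2-4k^2/(6-\omega)]$, which is their equation (49).

For $q\to\infty$ the terms with one time derivative have coefficients of order $H$ and do not affect the speeds. The kinetic form tends to $\frac\omega2\dot\theta^2+6\dot\theta\dot\xi+3\dot\xi^2$, so the two sound speeds are the roots of
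\begin{align}\label{speeds}
\frac\omega2(1-c^2)(g_2-3c^2)=(g_1-3c^2)^2 .
\end{align}
By \eqref{Lred} the kinetic form is positive for all $k$ exactly when $\omega>6$. In that case both values of $c^2$ are positive exactly when the gradient form is positive definite, that is, when its determinant $D=\omega g_2/2-g_1^2$ is positive. Using $\omega H^2/\Gamma=r-1$,
\begin{align}
D=(4\mu-1)\Big(\frac\omega2-4r\Big)-(2\mu-1)(2\mu-5).
\end{align}
Together with the previous sections this gives the following classification.

\medskip
\noindent\emph{The vacuum de Sitter solution has positive kinetic terms at every $k$, positive squared speeds and no growing superhorizon mode in $\gamma_{ij}$, $E_i$ or $\Psi$, if and only if}
\begin{align}\label{stable}
\omega>6,\qquad \Gamma>0,\qquad M^2>0,\qquad D>0 .
\end{align}

These conditions can be met in the original model \eqref{model}. For $\omega>6$, $d>0$ and $2<\kappa<3$, equation \eqref{par} gives $H^2>0$, $\Gamma>0$ and $M^2>0$. When $\kappa\to3$ one has $r,\mu\to1$ and $D\to3(\omega-6)/2>0$. So \eqref{stable} holds on an open set for every $\omega>6$. An explicit example is
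\begin{align}
\omega=12,\quad \alpha_3=\frac{11}{12},\quad \alpha_4=\frac7{16}:\qquad X=2,\quad H^2=\frac{m^2}{12},\quad r=\frac43,\quad \Gamma=3m^2,\quad M^2=\frac{26m^2}{3},\quad D=\frac{269}{81}.
\end{align}

The absence of the ghost for $\omega>6$ is implicit in the kinetic matrix of \cite{GHLMT}. What is added here is the gradient and superhorizon stability. These solutions have two drawbacks. First, $(3-\omega/2)H^2=A+\rho$ on the attractor, so adding matter lowers $H$. This is why the range was set aside in \cite{GHLMT,DGM}. Second, the left side of \eqref{speeds} minus the right side is non-positive at $c^2=1$, so one scalar travels at least as fast as light.

Neither matter nor a departure from the attractor changes the origin of the ghost. On a general background with $w>0$, Appendix \ref{appB} shows that the kinetic form tends for $q\to\infty$ to
\begin{align}\label{kin}
3\dot\R^2-\frac{\Sigma}{H^2}\dot\theta^2+\frac{\rho+p}{2w}\Big(\dot v+\frac{\dot\theta}{H}\Big)^2 .
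\end{align}
Hence \emph{there is exactly one scalar ghost at short wavelengths when $\omega\dot\sigma^2<6H^2$, and none when $\omega\dot\sigma^2>6H^2$}. On the attractor this agrees with the kinetic eigenvalues of \cite{GKM16} when their extra coupling is set to zero.

\subsubsection{Closed form solution for $\omega=0$}
For $\omega=0$ one has $r=\mu=1$ and $\Gamma=M^2$. Set $H=1$ and $Y=y/q=2\xi/M^2$. Varying \eqref{Lred} with respect to $\R$ and $\xi$ gives
\begin{align}\label{w0}
\ddot Y+5\dot Y+(6+q)Y=-2\R,\qquad \ddot\R+\dot\R+(q+M^2)\R=-4qY-M^2(\dot Y+2Y).
\end{align}
Define $S=\R+\dot Y+(3-M^2/2)Y$. The first equation becomes
\begin{align}\label{Yeq}
\ddot Y+3\dot Y+(q+M^2)Y=-2S ,
\end{align}
and also gives $\dot S+2S=\dot\R-qY-\frac{M^2}{2}(\dot Y+2Y)$. Applying $d/dt+1$ to this relation and using both equations \eqref{w0}, we find
\begin{align}\label{Seq}
\ddot S+3\dot S+(q+2)S=0 .
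\end{align}
The map $(\R,Y)\mapsto(S,Y)$ is injective and both solution spaces have dimension four. Hence \eqref{Yeq} and \eqref{Seq} are equivalent to \eqref{w0}.

With $z=k/(aH)$, the solutions of \eqref{Seq} are $ze^{\pm iz}$. For $M^2\neq2$ the combination $Y+2S/(M^2-2)$ solves the homogeneous form of \eqref{Yeq}, and so equals $z^{3/2}$ times a Bessel function of order $\nu$. Substituting in the definition of $S$ and restoring $H$, we obtain the general solution at all wavelengths:
\begin{align}\label{closed}
\R=C_1\,z(1-iz)e^{iz}+C_2\,z(1+iz)e^{-iz}+\left(z\frac{d}{dz}+\frac{M^2}{2H^2}-3\right)z^{3/2}\big[C_3H^{(1)}_\nu(z)+C_4H^{(2)}_\nu(z)\big].
\end{align}
For $M^2=2$, a particular solution of \eqref{Yeq} with $S=z^{3/2}H^{(1,2)}_{1/2}$ is $Y=2\,\partial\big(z^{3/2}H^{(1,2)}_\nu\big)/\partial M^2$.

As $z\to0$, \eqref{closed} contains the leading powers $z$, $z^4$ and $z^{\Delta_\pm}$, in agreement with \eqref{spec}. Every solution vanishes in this limit when $M^2>0$. A similar decoupling of the two scalars was found in \cite{GKM17}, on a different branch of the extended theory.

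\section{Conclusions and final remarks}
We have reduced the scalar perturbations of quasi-dilaton massive gravity to the regular system \eqref{sys}, valid at all wavelengths on flat FRW solutions with matter. Near a self-accelerating point the curvature perturbation decays, freezes or grows according to the sign of the squared tensor mass, at the rate \eqref{gamma}.

In the two-parameter model with $0\le\omega<6$, growth occurs only for $\alpha_3<0$ and $\omega>\omega_c$. It never occurs for $\omega=0$, where the mode functions are given by \eqref{closed}. The growing quantity of \cite{HSS} is not the curvature perturbation: it contains a frozen translation of the temporal St\"uckelberg field.

Superhorizon decay does not remove the short-wavelength ghost of \cite{GHLMT,DGHP}, which by \eqref{kin} is present whenever $A+\rho>0$. The linearly stable de Sitter solutions are exactly those obeying \eqref{stable}. They exist in the original theory, but we do not propose them as models of our universe.

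All statements are made at linear order. Non-linear stability, the strong coupling scale of the stable solutions, the branch $X\to0$ and the degenerate points $\Gamma_*=0$ and $\omega=6$ are not treated here.

\appendix
\section{Derivation of the second order Lagrangian}\label{appA}
By isotropy it suffices to take perturbations depending on $t$ and $x=x^1$. A prime denotes $\partial_x$. Let $N=1+\alpha$, $D_n=N^{-1}(\partial_t-a^{-2}\chi'\partial_x)$ and $D_x=a^{-1}e^{-\R}\partial_x$, and put
\begin{align}
\ell_0=\frac{e^\sigma\dot\phi^0}{N},\qquad \ell_1=Xe^{-\R}(1+s),\qquad \ell=Xe^{-\R}.
\end{align}
The matrix $e^\sigma\sqrt{g^{-1}f}$ has the double eigenvalue $\ell$ and a $2\times2$ block with trace $\mathcal T$ and determinant $\mathcal D$. Therefore
\begin{align}
V=c_0+c_1\mathcal T+c_2\mathcal D,\qquad c_j=\beta_j+2\beta_{j+1}\ell+\beta_{j+2}\ell^2 .
\end{align}
As for spherical configurations in \cite{GHW}, the identity $(\mathrm{tr}\,Z)^2=\mathrm{tr}\,Z^2+2\det Z$ evaluates the square root:
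\begin{align}
\mathcal T^2=e^{2\sigma}\big[(D_n\phi^0+D_x\phi^1)^2-(D_n\phi^1+D_x\phi^0)^2\big],\qquad \mathcal D=e^{2\sigma}\big(D_n\phi^0D_x\phi^1-D_x\phi^0D_n\phi^1\big).
\end{align}
To second order,
\begin{align}
\mathcal T=\ell_0+\ell_1-\frac{X}{a^2}\Big[\chi'T'+\frac{W'^2}{2(1+r)}\Big],\qquad \mathcal D=\ell_0\ell_1-X^2T'\dot\pi' .
\end{align}
On the background $c_1=\Gamma/X$ and $c_2=(B-\Gamma)/X^2$. After a spatial integration by parts, the terms not built from $\ell_0$, $\ell_1$ and $\ell$ contribute to $\mathcal L/a^3$
\begin{align}\label{A1}
\Gamma q\chi T+\frac{\Gamma qW^2}{2(1+r)}-(B-\Gamma)T\dot s .
\end{align}
The remaining terms contribute $-(1+\alpha)F_A-(r+\dot T-HT)F_B$, where, to second order and with $I=3\R^2-2\R s$,
\begin{align}
F_A&=b_0e^{3\R}+b_1(3+s)e^{2\R}+b_2(3+2s)e^{\R}+b_3(1+s)\simeq(A-\Gamma)e^{3\R}+\Gamma(1+s)+(\Gamma_2-\Gamma)I,\nonumber\\
F_B&=b_1e^{3\R}+b_2(3+s)e^{2\R}+b_3(3+2s)e^{\R}+b_4(1+s)\simeq\Gamma e^{3\R}+(B-\Gamma)(1+s)-\Gamma_2I .
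\end{align}
Their quadratic part is
\begin{align}\label{A2}
-\frac92\big[A+(r-1)\Gamma\big]\R^2-3A\alpha\R-\Gamma\alpha y+M^2I-(\dot T-HT)(Bs-\Gamma y).
\end{align}
Since $a^4B$ is constant, the last term integrates by parts to $T(B\dot s-\Gamma\dot y-\Gamma hy)$. Added to the last term of \eqref{A1}, it gives $\Gamma T(3\dot\R-hy)$.

The Einstein--Hilbert term in ADM form and the kinetic term of $\sigma$ give
\begin{align}\label{A3}
&-3(\dot\R-H\alpha)^2-2q\chi(\dot\R-H\alpha)+q\R^2+2q\alpha\R+9H^2\alpha\R+\frac92(2\dot H+3H^2)\R^2\nonumber\\
&+\frac\omega2\dot\sigma^2\Big(\alpha^2-3\alpha\R+\frac92\R^2\Big).
\end{align}

For the fluid we use $\mathcal L_m=p\propto\mathfrak m^{1+1/w}$, with $\mathfrak m=\sqrt{-(\partial\varphi)^2}$ and $\varphi=\varphi_0-\dot\varphi_0v$. Write $v_t=\dot v-3wHv$. Then, to second order,
\begin{align}
\frac{\mathfrak m}{\dot\varphi_0}=1-(v_t+\alpha)+\alpha(v_t+\alpha)+q\chi v-\frac q2v^2 ,
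\end{align}
and the fluid contributes
\begin{align}\label{A4}
\frac92p\R^2-3\rho\alpha\R+(\rho+p)\Big[\frac{(v_t+\alpha)^2}{2w}-3\R v_t+q\chi v-\frac q2v^2\Big].
\end{align}
The term $-3\R v_t$ integrates by parts to $3\dot\R v$. The first term in the bracket is the extremum over $\delta$ of $-\delta(v_t+\alpha)-w\delta^2/2$, a form that also describes dust.

In the sum of \eqref{A1}, \eqref{A2}, \eqref{A3} and \eqref{A4}, the terms in $\alpha\R$ and $\R^2$ that are not displayed in \eqref{L2} cancel by the last two equations in \eqref{bg}. What remains is \eqref{L2}.

\section{Elimination of the auxiliary fields}\label{appB}
Write the $W^2$ term of \eqref{L2} as $\Gamma q[UW-(1+r)U^2/2]$, with $U$ independent. Then $T$ is a Lagrange multiplier imposing $q\chi=hy-qU-3\dot\R$. Substitution gives
\begin{align}\label{B1}
\frac{\mathcal L^{(2)}}{a^3}={}&3\dot\R^2-\Sigma\alpha^2-2(hy-qU)(\dot\R-H\alpha)+q\R^2+2q\alpha\R-\Gamma\alpha y-M^2(3\R^2+2\R y)\nonumber\\
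&-\Gamma U(\dot y+hy)-\frac12\Gamma(r-1)qU^2+(\rho+p)\Big[-\delta(v_t+\alpha)-\frac w2\delta^2+v(hy-qU)-\frac q2v^2\Big].
\end{align}

For $w>0$, eliminate $\delta$. The kinetic matrix is determined by the part quadratic in the velocities and in $(\alpha,Q)$, which is
\begin{align}
3\dot\R^2-\Sigma\alpha^2+2Q(\dot\theta-H\alpha)-\frac{\Gamma(r-1)}{2q}Q^2+\frac{\rho+p}{2w}(\dot v+\alpha)^2 .
\end{align}
As $q\to\infty$ the Hessian in $(\alpha,Q)$ stays invertible and $Q$ imposes $\alpha=\dot\theta/H$. This gives \eqref{kin}.

On the vacuum de Sitter solution set $H=1$, so that $h=4$, $\Sigma=3-\omega/2$ and $\Gamma(r-1)=\omega$. With $Y=y/q=2\xi/\Gamma$, equation \eqref{B1} becomes
\begin{align}
\frac{\mathcal L^{(2)}}{a^3}={}&3(\dot\R^2-M^2\R^2)-\Sigma\alpha^2+2q\alpha(\theta+4Y-U)\nonumber\\
&+q\Big[\R^2-8Y\dot\R-2M^2\R Y+2U(\dot\theta-2\xi)-\frac\omega2U^2\Big].
\end{align}
Trade $U$ for $\tilde\alpha$ through $U=\theta+4Y-\Sigma\tilde\alpha/q$. The $\alpha$ equation sets $\alpha=\tilde\alpha$, and the terms containing $\tilde\alpha$ are
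\begin{align}
\Sigma\Big(1-\frac{\omega\Sigma}{2q}\Big)\tilde\alpha^2-2\Sigma\tilde\alpha\Big[\dot\theta-\frac\omega2\theta-(4r-2)\xi\Big].
\end{align}
Their extremum is the middle term of \eqref{Lred}. The remaining terms of order $q$ are
\begin{align}
q\Big[2\theta\dot\theta-\frac{16}{\Gamma}\xi\dot\xi-4\theta\xi-\frac{32}{\Gamma}\xi^2+(\theta+\xi)^2-4\mu(\theta+\xi)\xi-\frac\omega2\Big(\theta+\frac{8\xi}{\Gamma}\Big)^2\Big].
\end{align}
Since $a^3q\propto a$, the first two integrate by parts to $q(-\theta^2+8\xi^2/\Gamma)$. Collecting terms gives the last term of \eqref{Lred}.

\end{document}
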